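\documentclass{amsart}

\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Grids and $\ZZ+\ZZ$ subgroups]{Grids and $\ZZ+\ZZ$ subgroups of groups acting on CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Nakagawa, Tamura and Yamashita:
a non-hyperbolic group acting geometrically on a CAT(0) cube complex contains
$\ZZ+\ZZ$, provided that the hyperplanes of the quotient embed and do not
self-contact. The two generators are found by the pigeonhole principle in a
grid of squares. Only the basic properties of hyperplanes and medians are used.
\end{abstract}

\maketitle

\section{Introduction}
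\label{sec:intro}

Suppose that a group acts properly and cocompactly on a CAT(0) cube complex and
is not hyperbolic. Must it have a $\ZZ+\ZZ$ subgroup? Such groups are automatic
\cite{NR}, so this is a case of Gersten's problem on automatic groups. It is also
the cubical case of the flat closing problem. In general it appears to be open
(see \cite{AH}).

Several partial answers are known. Wise treated malnormal and cyclonormal
$VH$-complexes \cite{W}, and Sageev and Wise treated actions with the cyclic facing
triple property \cite{SW}. Caprace and Haglund settled the case of special cube
complexes by means of Coxeter groups \cite{CH}, and Genevois gave a shorter proof
of that case \cite[Section 5]{G1}. Recently, Azuelos and Hagen proved that every
non-hyperbolic hierarchically hyperbolic group contains $\ZZ+\ZZ$ \cite{AH}. This
covers the cube complexes which have a factor system. They point out that this
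case also follows from \cite[Corollary D]{CS} and \cite[Proposition 2.7]{HS}.

The subject of this paper is the following theorem of Nakagawa, Tamura and
Yamashita \cite[Theorem 4.15]{NTY}.

\medskip
{\bf Theorem \ref{thm:cube}.}
{\it Suppose that $G$ acts cellularly, properly discontinuously and cocompactly on
a CAT(0) cube complex $X$, and that the hyperplanes of $G\backslash X$ embed and do
not self-contact. Then either $G$ is word hyperbolic or it has a subgroup
isomorphic to $\ZZ+\ZZ$.}
\medskip

The hypotheses are recalled in Section \ref{sec:cube}. They hold, in particular,
when the hyperplanes embed and do not self-osculate. The action is assumed to be
effective in \cite{NTY}, but we shall not need this.

The original proof uses Papasoglu's theorem on bigons \cite{P} to construct
``$n$-tracks'' in automatic groups. It then analyzes the automata of the
Niblo--Reeves structure and improves the tracks twice before reading off the
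subgroup. Our proof needs no automata, tracks or normal cube-paths, and no factor
systems or rank rigidity. We take an infinite grid of squares in $X$, and an
element $a$ carrying one edge of its bottom row to another. Since there is no
self-contact, $a$ carries the whole column above the first edge to the column
above the second. So $a$ has bounded displacement along a column, and properness
alone gives an element $b$ which moves a square up that column and commutes with
$a$. Two halfspaces show that $a$ and $b$ are independent.

Several ingredients are borrowed. The existence of grids is known
\cite[Corollary 5]{CDEHV}, \cite[Theorem 3.1]{G2}; we include a proof because it
takes only a few lines. The way in which self-contact is used (Lemma
\ref{lem:square}) and the detection of infinite order by nested halfspaces come
from \cite{NTY}. The choice of $b$ is the usual argument for cocompactness of
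centralizers (see \cite{R}). The closest proof in spirit is that of Genevois
\cite{G1}, which also starts from a combinatorial flat and labels edges by oriented
hyperplanes. There, commutation comes from a calculus of words which requires the
absence of inter-osculation, a condition that is not available here.

The plan of the paper is as follows. Section \ref{sec:review} collects the standard
facts that we quote. Grids are constructed in Section \ref{sec:grid}. In Section
\ref{sec:cube}, we state the conditions on hyperplanes and prove the theorem.

\section{Hyperbolic groups and CAT(0) cube complexes}
\label{sec:review}

Throughout, $X$ is a CAT(0) cube complex, and $d$ is the path metric of its
$1$-skeleton $X^{(1)}$. The following facts are standard; see \cite{S} and
\cite{C}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Each hyperplane divides the vertices of $X$ into two sets, its
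  \emph{halfspaces}, and it separates the ends of an edge if and only if it is dual
  to that edge. The distance $d(u,v)$ is the number of hyperplanes separating $u$
  and $v$. In particular, a geodesic of $X^{(1)}$ crosses no hyperplane twice.
\item Two hyperplanes cross, that is, are dual to adjacent sides of a square, if and
  only if each halfspace of one meets each halfspace of the other.
\item Any three vertices have a \emph{median}: a vertex which lies in every
  halfspace containing at least two of them.
\item Every embedded $4$-cycle in $X^{(1)}$ bounds a square.
\end{enumerate}
\end{lemma}

For adjacent vertices $u$ and $v$, let $h(u,v)$ be the halfspace which contains $v$
but not $u$. We write a square as the ordered list $(u,v,v',u')$ of its vertices,
read around the boundary. Opposite sides are dual to the same hyperplane, so
$h(u,u')=h(v,v')$ and $h(u,v)=h(u',v')$.

Let $G$ be a group acting cellularly, properly discontinuously and cocompactly on
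$X$; we keep this assumption from now on. Then $X$ is locally finite, and there are
finitely many orbits of vertices, of oriented edges and of (ordered) squares. For a
vertex $v$ and a number $r$, only finitely many $g\in G$ satisfy $d(v,gv)\le r$.

We use Gromov's four-point definition of hyperbolicity. Put
\[
 (x|y)_o=\tfrac12\bigl(d(o,x)+d(o,y)-d(x,y)\bigr).
\]
Since $G$ is quasi-isometric to $X^{(1)}$, and every point of $X^{(1)}$ is within
$\frac12$ of a vertex, we have the following. (See
\cite[I.8.19, III.H.1.9 and III.H.1.22]{BH}.)

\begin{lemma}\label{lem:four}
The group $G$ is word hyperbolic if and only if there is a number $\delta$ such that
$(x|y)_o\ge\min\{(x|z)_o,(y|z)_o\}-\delta$ for all vertices $o,x,y,z$ of $X$.
\end{lemma}

\section{Existence of grids in non-hyperbolic cube complexes}
\label{sec:grid}

\begin{definition}
A \emph{grid of size $n$} is a family of vertices $v_{i,j}$ of $X$, indexed by the
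integers $0\le i,j\le n$, such that
\[
 d(v_{i,j},v_{k,l})=|i-k|+|j-l|.
\]
An \emph{infinite grid} is such a family indexed by all integers $i,j\ge0$.
\end{definition}

\begin{theorem}\label{thm:grid}
If $G$ is not word hyperbolic, then $X$ contains an infinite grid.
\end{theorem}

\begin{proof}
Fix $n$. By Lemma \ref{lem:four}, there are vertices $o,x,y,z$ such that $(x|z)_o$
and $(y|z)_o$ are both at least $(x|y)_o+n$. Identify each vertex with the finite
set of hyperplanes separating it from $o$. Then $d(u,v)=|u\mathbin{\triangle}v|$ and
$(u|v)_o=|u\cap v|$, and the median of three vertices consists of the hyperplanes
belonging to at least two of them. Hence, for vertices $u$ and $v$, the set $u\cap v$
is a vertex (the median of $u,v,o$). If $u,v\subset z$, then $u\cup v$ is also a
vertex (the median of $u,v,z$).

Put $c=x\cap y\cap z$. The sets $(x\cap z)\setminus c$ and $(y\cap z)\setminus c$ are
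disjoint, and each has at least $n$ elements because $|c|\le|x\cap y|$. A geodesic
$c=x_0,x_1,\dots$ from $c$ to $x\cap z$ adds the elements of the first set one at a
time. A geodesic $c=y_0,y_1,\dots$ from $c$ to $y\cap z$ does the same with the
second. Therefore the vertices $v_{i,j}=x_i\cup y_j$ ($0\le i,j\le n$) form a grid of
size $n$.

As there are finitely many orbits of vertices, some vertex is the corner $v_{0,0}$ of
grids of all sizes. By local finiteness, it is the corner of only finitely many grids
of each size. K\"onig's lemma now gives an infinite grid.
\end{proof}

A grid contains the squares
\[
 Q_{i,j}=(v_{i,j},\,v_{i+1,j},\,v_{i+1,j+1},\,v_{i,j+1}).
\]
Consequently, the halfspace $U_i=h(v_{i,j},v_{i+1,j})$ does not depend on $j$, and the
halfspace $V_j=h(v_{i,j},v_{i,j+1})$ does not depend on $i$.

\section{Groups acting on CAT(0) cube complexes}
\label{sec:cube}

\subsection{Hyperplanes in the quotient}

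We recall the conditions of \cite[Section 4.3]{NTY}, which are based on those of
Haglund and Wise \cite{HW}, and write them in terms of $X$. A hyperplane of
$G\backslash X$ is a $G$-orbit of hyperplanes of $X$, which we call its lifts.

\begin{definition}\label{def:contact}
Let $H$ be a hyperplane of $G\backslash X$.
\begin{enumerate}
\item $H$ \emph{embeds} if no two of its lifts cross.
\item $H$ \emph{self-osculates at} a vertex $u$ of $X$ if there are distinct edges
  $uu'$ and $uu''$, dual to lifts of $H$, which do not span a square and for which
  $h(u,u')$ and $h(u,u'')$ are in the same $G$-orbit.
\item $H$ \emph{self-contacts} if it self-osculates at two vertices $u$ and $v$ which
  are diagonally opposite in a cube of positive dimension.
\end{enumerate}
\end{definition}

If $H$ is $2$-sided, the requirement on halfspaces in (2) says that the
self-osculation is direct. If $H$ is $1$-sided, it holds automatically. Thus (3)
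covers both cases of \cite[Definition 4.12]{NTY}. We shall only have to exclude
self-contact at the two ends of an edge.

\begin{remark}
For a free action, these are the conditions of \cite{NTY} lifted through the covering
$X\to G\backslash X$. As there, the two vertices in (3) may have the same image. We do
not assume that the action is free. When it is not, $G\backslash X$ is understood as an
orbi-complex, whose links and hyperplanes are read in $X$ as above. This is the meaning
required in \cite{NTY}, where $G$ is identified with the fundamental group of
$G\backslash X$.
\end{remark}

Each of the two hypotheses has a simple consequence.

\begin{lemma}\label{lem:nest}
Suppose that the hyperplanes of $G\backslash X$ embed. In a grid, if $i<k$ and $U_i$,
$U_k$ are in the same $G$-orbit, then $U_k\subsetneq U_i$. The same holds for the
halfspaces $V_j$.
\end{lemma}

\begin{proof}
The bottom row of the grid is a geodesic. So $v_{i,0}$ lies in neither of the two
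halfspaces, $v_{k,0}$ lies in $U_i$ only, and $v_{k+1,0}$ lies in both. The two
hyperplanes do not cross, so by Lemma \ref{lem:basic}(2) no vertex lies in $U_k$ only.
For the $V_j$, exchange rows and columns.
\end{proof}

\begin{lemma}\label{lem:square}
Suppose that the hyperplanes of $G\backslash X$ embed and do not self-contact. If
$(u,v,v',u')$ and $(u,v,v'',u'')$ are squares such that $h(u,u')$ and $h(u,u'')$ are in
the same $G$-orbit, then $u'=u''$ and $v'=v''$.
\end{lemma}

\begin{proof}
We have $h(u,u')=h(v,v')$ and $h(u,u'')=h(v,v'')$. If these two halfspaces are equal,
then no hyperplane separates $u'$ from $u''$, or $v'$ from $v''$, and we are done.
Otherwise, $u'\ne u''$ and $v'\ne v''$. Since hyperplanes in the same orbit do not
cross, neither the edges $uu'$, $uu''$ nor the edges $vv'$, $vv''$ span a square. So one
hyperplane of $G\backslash X$ self-osculates at both $u$ and $v$, which is a
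self-contact.
\end{proof}

\subsection{Finding the $\ZZ+\ZZ$ subgroup}

\begin{theorem}\label{thm:cube}
Suppose that $G$ acts cellularly, properly discontinuously and cocompactly on a CAT(0)
cube complex $X$, and that the hyperplanes of $G\backslash X$ embed and do not
self-contact. Then either $G$ is word hyperbolic or it has a subgroup isomorphic to
$\ZZ+\ZZ$.
\end{theorem}

\begin{proof}
Assume that $G$ is not word hyperbolic, and let $(v_{i,j})$ be an infinite grid given by
Theorem \ref{thm:grid}. The proof has three steps. (See Figure \ref{fig:ab}.)

\begin{figure}[htbp]
\centering
\setlength{\unitlength}{8mm}
\begin{picture}(7.5,5.6)(0,0)
\put(0,0){\line(1,0){7.5}}
\put(0,0){\line(0,1){5.5}}
\multiput(1,0)(1,0){2}{\line(0,1){5.5}}
\multiput(5,0)(1,0){2}{\line(0,1){5.5}}
\put(1,1){\framebox(1,1){$Q_{i,j}$}}
\put(5,1){\framebox(1,1){$Q_{k,j}$}}
\put(1,4){\framebox(1,1){$Q_{i,l}$}}
\put(2.2,1.5){\vector(1,0){2.6}}
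\put(3.4,1.7){$a$}
\put(1.5,2.2){\vector(0,1){1.6}}
\put(1.6,2.9){$b$}
\end{picture}
\caption{The elements $a$ and $b$.}
\label{fig:ab}
\end{figure}

\emph{Step one: the element $a$.}
There are finitely many orbits of oriented edges, so there are $i<k$ and $a\in G$ such
that
\begin{equation}\label{eqn:a}
 a\,v_{i,j}=v_{k,j} \quad\text{and}\quad a\,v_{i+1,j}=v_{k+1,j}
\end{equation}
for $j=0$. We claim that (\ref{eqn:a}) holds for all $j$. Suppose that it holds for some
$j$. Then the squares $aQ_{i,j}$ and $Q_{k,j}$ have the same first two vertices, and the
halfspaces compared in Lemma \ref{lem:square} are $aV_j$ and $V_j$. Hence
$aQ_{i,j}=Q_{k,j}$, which gives (\ref{eqn:a}) for $j+1$. In particular,
\[
 aU_i=U_k \quad\text{and}\quad d(v_{i,j},a\,v_{i,j})=k-i \ \text{ for all } j.
\]

\emph{Step two: the element $b$.}
There are finitely many orbits of squares. So, for all $j$ in some infinite set, we can
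choose $g_j\in G$ carrying $Q_{i,j}$ to one fixed square, with first vertex $v$, say. Then
\[
 d(v,\,g_jag_j^{-1}v)=d(v_{i,j},a\,v_{i,j})=k-i .
\]
Only finitely many elements of $G$ move $v$ by this distance. Hence
$g_jag_j^{-1}=g_lag_l^{-1}$ for some $j<l$. The element $b=g_l^{-1}g_j$ commutes with $a$
and carries $Q_{i,j}$ to $Q_{i,l}$, vertex by vertex. Therefore
\[
 bU_i=U_i \quad\text{and}\quad bV_j=V_l .
\]

\emph{Step three: independence.}
By Lemma \ref{lem:nest}, we have $aU_i\subsetneq U_i$ and $bV_j\subsetneq V_j$. So no
nonzero power of $a$ preserves $U_i$, and $b$ has infinite order. If $a^pb^q=1$, then
$U_i=a^pb^qU_i=a^pU_i$. Hence $p=0$, and then $q=0$. Thus
$\langle a,b\rangle\cong\ZZ+\ZZ$.
\end{proof}

It is asked in \cite{NTY} whether the condition on self-contact can be removed. In the
proof above, it enters only in step one, and only along two columns of the grid. For
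complexes whose hyperplanes embed, it would therefore be enough to answer the following
question affirmatively.

\begin{question}
If $G$ is not word hyperbolic, are there always an infinite grid, indices $i<k$ and an
element $a\in G$ such that (\ref{eqn:a}) holds for all $j$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AH}
P.~Azuelos and M.~Hagen,
\emph{Periodic quasiflats in hierarchically hyperbolic spaces},
arXiv:2608.01513.

\bibitem{BH}
M.~R.~Bridson and A.~Haefliger,
\emph{Metric spaces of non-positive curvature},
Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem{CH}
P.-E.~Caprace and F.~Haglund,
\emph{On geometric flats in the CAT(0) realization of Coxeter groups and Tits buildings},
Canad. J. Math. \textbf{61} (2009), 740--761.

\bibitem{CS}
P.-E.~Caprace and M.~Sageev,
\emph{Rank rigidity for CAT(0) cube complexes},
Geom. Funct. Anal. \textbf{21} (2011), 851--891.

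\bibitem{C}
V.~Chepoi,
\emph{Graphs of some CAT(0) complexes},
Adv. in Appl. Math. \textbf{24} (2000), 125--179.

\bibitem{CDEHV}
V.~Chepoi, F.~Dragan, B.~Estellon, M.~Habib and Y.~Vax\`es,
\emph{Diameters, centers, and approximating trees of $\delta$-hyperbolic geodesic spaces
and graphs},
Proc. 24th Symposium on Computational Geometry, ACM, 2008, 59--68.

\bibitem{G1}
A.~Genevois,
\emph{Algebraic characterisation of relatively hyperbolic special groups},
arXiv:1709.01258.

\bibitem{G2}
A.~Genevois,
\emph{Hyperbolicities in CAT(0) cube complexes},
arXiv:1709.08843.

\bibitem{HS}
M.~F.~Hagen and T.~Susse,
\emph{On hierarchical hyperbolicity of cubical groups},
arXiv:1609.01313.

\bibitem{HW}
F.~Haglund and D.~T.~Wise,
\emph{Special cube complexes},
Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem{NTY}
Y.~Nakagawa, M.~Tamura and Y.~Yamashita,
\emph{Non-hyperbolic automatic groups and groups acting on CAT(0) cube complex},
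arXiv:1309.5553.

\bibitem{NR}
G.~A.~Niblo and L.~D.~Reeves,
\emph{The geometry of cube complexes and the complexity of their fundamental groups},
Topology \textbf{37} (1998), 621--633.

\bibitem{P}
P.~Papasoglu,
\emph{Strongly geodesically automatic groups are hyperbolic},
Invent. Math. \textbf{121} (1995), 323--334.

\bibitem{R}
K.~Ruane,
\emph{Dynamics of the action of a CAT(0) group on the boundary},
Geom. Dedicata \textbf{84} (2001), 81--99.

\bibitem{S}
M.~Sageev,
\emph{Ends of group pairs and non-positively curved cube complexes},
Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

\bibitem{SW}
M.~Sageev and D.~T.~Wise,
\emph{Periodic flats in CAT(0) cube complexes},
Algebr. Geom. Topol. \textbf{11} (2011), 1793--1820.

\bibitem{W}
D.~T.~Wise,
\emph{Approximating flats by periodic flats in CAT(0) square complexes},
Canad. J. Math. \textbf{57} (2005), 416--448.

\end{thebibliography}

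\end{document}
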